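# UNIMODALITY FOR THE PRODUCT OF THE TWO KAZHDAN–LUSZTIG BASES OF A COXETER GROUP

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notations.

**1.1.** Kazhdan and Lusztig [KL] attached to any Coxeter group two bases of its Hecke algebra, written here $(b_w)$ and $(c_w)$. Dyer conjectured four positivity properties for them in [D]. Three of these are now known, by the work of Elias–Williamson [EW1] and Gobet [G]. The fourth says that a mixed product $b_xc_y$ has non-negative coefficients in the basis $(c_w)$. For a finite group, Dyer and Lehrer [DL] used the longest element to reduce it to the positivity of the products $b_xb_y$. For a crystallographic group one can use perverse sheaves on Kashiwara's flag manifold (see [KT]). Neither tool exists in general, and we know of no proof of the general case in the literature. We prove the conjecture for all Coxeter groups, in a stronger form: each coefficient is a sum of quantum integers (Theorem 4.5).

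Positivity is a short consequence of the Koszul duality of Riche and Vay [RV], see 3.1. Most of the paper is devoted to unimodality. It comes from a hard Lefschetz theorem, analogous to the one proved in [EW3] for the products $b_xb_y$.

**1.2.** Let $(W,S)$ be a Coxeter system with length function $\ell$. Until 4.5 we assume that it is irreducible and that $S$ is finite. Let $\mathbf H$ be the Hecke algebra over $\mathbb Z[v,v^{-1}]$, with standard basis $(H_w)$ and relation $(H_s+v)(H_s-v^{-1})=0$. Let $b_w$, $c_w$ be the bar-invariant elements such that
$$b_w\in H_w+\sum_{u<w}v\mathbb Z[v]H_u,\qquad c_w\in H_w+\sum_{u<w}v^{-1}\mathbb Z[v^{-1}]H_u.$$
They are the elements $C'_w$, $C_w$ of [KL]. Let $s\in S$. If $ys<y$ then $c_yb_s=0$. If $ys>y$ then
$$b_yb_s=b_{ys}+\sum_z\mu(z,y)b_z,\qquad c_yb_s=(v+v^{-1})c_y+c_{ys}+\sum_z\mu(z,y)c_z,\tag{1.1}$$
where $z$ runs over the elements with $zs<z<y$. The integer $\mu(z,y)$ vanishes unless $\ell(y)-\ell(z)$ is odd.

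Let $A$ be a finite dimensional graded real vector space, with a non-degenerate symmetric form of degree $0$ and a self-adjoint operator $\eta$ of degree $2$. For $k\ge0$ the **Lefschetz form** on $A^{-k}$ is $(a,a')=\langle a,\eta^ka'\rangle$. An element $a\in A^{-k}$ is **primitive** if $\eta^{k+1}a=0$. We say that $A$ satisfies HL if all Lefschetz forms are non-degenerate. We say that it satisfies $\mathrm{HR}(n)$ if, in addition,

- $A^j=0$ unless $j\equiv n$ modulo $2$,
- the Lefschetz form on the primitive part of $A^{-k}$ is definite, of sign $(-1)^{(n-k)/2}$.

Under HL, the signature of the Lefschetz form on $A^{-k}$ is the sum of the signatures on the primitive parts of degrees $-k,-k-2,\dots$. So $\mathrm{HR}(n)$ can be read on the dimensions and on the signatures of the Lefschetz forms. The property HL is stable under tensor products, and the tensor product of spaces satisfying $\mathrm{HR}(n)$ and $\mathrm{HR}(n')$ satisfies $\mathrm{HR}(n+n')$.

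## 2. Reminder on Soergel bimodules.

**2.1.** Let $\mathfrak h$ be a real vector space of minimal dimension with linearly independent families $\alpha_s^\vee\in\mathfrak h$ and $\alpha_s\in\mathfrak h^*$ such that $\alpha_s(\alpha_t^\vee)=-2\cos(\pi/m_{st})$. Fix $\rho\in\mathfrak h^*$ with $\rho(\alpha_s^\vee)>0$ for all $s$. Let $R$ be the symmetric algebra of $\mathfrak h^*$, with $\mathfrak h^*$ in degree $2$, and let $\mathcal B$ be the category of Soergel bimodules [S]. We write tensor products by juxtaposition. We put $B(1)^j=B^{j+1}$ and $\operatorname{Hom}^k(B,B')=\operatorname{Hom}(B,B'(k))$. The graded morphism spaces are free as left and as right $R$-modules.

The split Grothendieck ring of $\mathcal B$ is $\mathbf H$, with $[B(1)]=v[B]$. By [EW1] the indecomposable bimodule $B_w$ has class $b_w$. Hence
$$\operatorname{Hom}^{k}(B_x,B_y)=0\ \text{ for }k<0,\qquad \operatorname{Hom}^0(B_x,B_y)=\delta_{xy}\mathbb R,\tag{2.1}$$
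and for $z<y$ the spaces $\operatorname{Hom}^1(B_z,B_y)$, $\operatorname{Hom}^1(B_y,B_z)$ have dimension $\mu(z,y)$. The double leaves basis [EW2] shows that right multiplication and composition give an isomorphism
$$\mathfrak h^*\oplus\bigoplus_{z<y}\operatorname{Hom}^1(B_z,B_y)\otimes\operatorname{Hom}^1(B_y,B_z)\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}^2(B_y,B_y).\tag{2.2}$$

Let $D$ be the duality of $\mathcal B$. It commutes with tensor products and is $R$-bilinear on morphisms. A **form** on $B$ is a symmetric isomorphism $B\to DB$, and $f^*$ denotes the adjoint of a morphism $f$. We equip $B_w$ with its intersection form, and a tensor product with the product form. The multiplication map $m_s\in\operatorname{Hom}^1(B_s,R)$ satisfies
$$m_sm_s^*=\alpha_s,\qquad b\lambda-s(\lambda)b=\lambda(\alpha_s^\vee)\,m_s^*m_s(b),\qquad\forall b\in B_s,\ \lambda\in\mathfrak h^*.\tag{2.3}$$

**2.2.** For $P\in\mathcal B$ let $V_u(P)$ be the graded multiplicity space of $B_u$ in $P$, that is, the quotient of $\operatorname{Hom}^\bullet(B_u,P)$ by the radical. A form on $P$ induces a form on $V_u(P)$. Let $\eta$ be a self-adjoint endomorphism of $P$ of degree $2$. We say that $(P,\eta)$ has **index** $n$ if $V_u(P)$ satisfies $\mathrm{HR}(n-\ell(u))$ for all $u$. The following is a special case of the main theorem of [EW3]. For $ys>y$ it is already in [EW1].

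**Proposition.** *The bimodule $B_yB_s$, with the multiplication by $\rho$ between the two factors, has index $\ell(y)+1$.* ∎

**2.3.** Let $F_s$ be the complex $m_s:B_s\to R(1)$, placed in degrees $0$ and $1$. It is invertible in $K^b(\mathcal B)$, and $F_sB_s\simeq B_s(-1)$. If $w=s_1\cdots s_n$ is reduced, the **Rouquier complex** $F_w$ is the minimal complex homotopy equivalent to $F_{s_1}\cdots F_{s_n}$, see [R]. Its class is $H_w$. The complexes $F_w$ and $DF_w$ have cohomology in degree $0$ only. It is a free left $R$-module of rank one, generated in degree $\ell(w)$ and $-\ell(w)$ respectively. We need the following facts from [EW1, Section 6] (see also [EW3]).

**Proposition.** *(a) We have $F_w^0=B_w$. For $i>0$ the term $F_w^i$ is a direct sum of bimodules $B_u(i)$ with $u<w$.*

*(b) Write the first differential of $F_w$ as $d:B_w\to G(1)$. There is a form on $G$ such that $(G,0)$ has index $\ell(w)-1$ and $d^*d(b)=b\rho-w(\rho)b$ for all $b\in B_w$.* ∎

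**2.4.** Let $\overline{\mathcal B}$ be the category with the same objects as $\mathcal B$ and with graded morphism spaces $\mathbb R\otimes_R\operatorname{Hom}^\bullet(B,B')$. Thus the left action of $\mathfrak h^*$ is killed. Put $\mathcal K=K^b(\overline{\mathcal B})$. This category inherits the duality $D$, and $K^b(\mathcal B)$ acts on it on the right. Its Grothendieck group is the right module $\mathbf H$, on which $D$ is the bar involution. Right multiplication by $\lambda\in\mathfrak h^*$ is a natural transformation $M\to M(2)$, again denoted by $\lambda$.

Consider the functor $\Gamma:B\mapsto\mathbb R\otimes_RB$ from $\overline{\mathcal B}$ to graded vector spaces. The extreme degrees of $\Gamma(B_w)$ are $\pm\ell(w)$. The corresponding components are lines, and $\rho^{\ell(w)}$ maps the lower one onto the upper one [EW1]. The structure algebra $Z$ of the moment graph of $W$ acts on $\Gamma$ by natural endomorphisms. The next result is due to Patimo [P].

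**Proposition.** *The functor $\Gamma$ identifies $\operatorname{Hom}^\bullet_{\overline{\mathcal B}}(B,B')$ with $\operatorname{Hom}^\bullet_Z(\Gamma B,\Gamma B')$.* ∎

**2.5.** Exchanging $\mathfrak h$ and $\mathfrak h^*$ gives a category $\mathcal B^\vee$, with objects $B_w^\vee$ and complexes $F_w^\vee$. Let $\underline{\mathcal B}^\vee$ be obtained from $\mathcal B^\vee$ by killing the *right* action of $\mathfrak h$ on morphisms. Put $\mathcal K^\vee=K^b(\underline{\mathcal B}^\vee)$.

A complex in $\mathcal K^\vee$ is **linear** if its $j$-th term is $X^j(j)$, where $X^j$ is a direct sum of unshifted $B_w^\vee$. By (2.1) the linear complexes form the heart $\mathcal P$ of a bounded $t$-structure (see [EW1], [ARV]). We view an object of $\mathcal P$ as a sequence $(X^j)$ with differentials of degree one. The category $\mathcal P$ has a shift and a duality,
$$(X\langle1\rangle)^j=X^{j+1},\qquad(\mathbb DX)^j=D(X^{-j}),$$
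which we define without any sign on the differentials. The functor $\langle1\rangle$ is isomorphic to $(-1)[1]$. All objects have finite length, and the simple ones are the $B_w^\vee\langle j\rangle$. The following is the Koszul duality of [RV], which extends [AMRW] to arbitrary Coxeter groups.

**Theorem.** *There is an equivalence of triangulated categories $\kappa:\mathcal K\to\mathcal K^\vee$ such that*
$$\kappa\circ(1)\simeq(-1)[1]\circ\kappa,\qquad\kappa(F_w)\simeq F_w^\vee,\qquad\kappa(DF_w)\simeq\mathbb DF_w^\vee.$$
*It takes $B_w$ to the indecomposable tilting object of $\mathcal P$ labelled by $w$.* ∎

Since $\mathbb D$ exchanges standard and costandard objects, we have $\mathbb D\kappa(B_w)\simeq\kappa(B_w)$.

## 3. The forms on the simple objects.

**3.1.** Put $\mathcal A=\kappa^{-1}(\mathcal P)$ and $L_w=\kappa^{-1}(B_w^\vee)$. The stupid filtration of linear complexes gives a functorial filtration $(M^{\ge j})$ of each $M\in\mathcal A$, with
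$$M^{\ge j}/M^{\ge j+1}=\bigoplus_zN_z^j(M)\otimes L_z(-j).$$
This defines exact functors $N_z=\bigoplus_jN_z^j$ from $\mathcal A$ to graded vector spaces.

**Proposition.** *(a) The functors $D$ and $M\mapsto MB$, for $B\in\mathcal B$, restrict to exact functors on $\mathcal A$. In particular $\overline{\mathcal B}\subset\mathcal A$.*

*(b) We have $DL_w\simeq L_w$ and $[L_w]=c_w$.*

*Proof:* By Proposition 2.3(a), the object $F_w$ lies in $\mathcal A$ and surjects onto $L_w$. The composition factors of the kernel are of the form $L_u(-j)$ with $u<w$ and $j>0$. By induction on $w$, the aisle $\mathcal K^{\le0}$ is generated under extensions by the $F_w(j)[i]$ with $i\ge0$. In the same way $\mathcal K^{\ge0}$ is generated by the $(DF_w)(j)[i]$ with $i\le0$. So $D$ exchanges the two aisles.

If $ws>w$, then $F_wB_s$ is an extension of $F_w(1)$ by $F_{ws}$, and $F_{ws}B_s\simeq F_wB_s(-1)$. Hence the product by $B_s$ preserves $\mathcal K^{\le0}$, and by duality it preserves $\mathcal K^{\ge0}$. Claim (a) follows, since $B_e=L_e$.

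The composition factors of $DF_w\simeq\kappa^{-1}(\mathbb DF_w^\vee)$ are $L_w$ and shifts of $L_u$ with $u<w$. So $DL_w\simeq L_w$ by induction. The class $[L_w]$ is therefore bar-invariant. It lies in $H_w+\sum_{u<w}v^{-1}\mathbb Z[v^{-1}]H_u$, so it equals $c_w$. ∎

As a consequence,
$$c_yb_x=\sum_z\sum_j\dim N_z^j(L_yB_x)\,v^{-j}c_z.\tag{3.1}$$

**Remark.** The $t$-cohomology of the totalization of a complex with terms in $\mathcal A$ is the cohomology of this complex in $\mathcal A$. In particular each object of $\mathcal A$ is, functorially, the cohomology in degree $0$ of a complex in $\overline{\mathcal B}$. So a natural transformation between the restrictions to $\overline{\mathcal B}$ of two exact functors extends uniquely to $\mathcal A$.

**3.2.** If $ys<y$ then $L_yB_s=0$, by (3.1). Assume that $ys>y$. By (2.3) we have a linear complex
$$X_{y,s}=\bigl(B_y^\vee\xrightarrow{1\otimes m_s^*}B_y^\vee B_s^\vee\xrightarrow{1\otimes m_s}B_y^\vee\bigr)\in\mathcal P,$$
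placed in degrees $-1,0,1$.

**Lemma.** *Put $M=L_yB_s$.*

*(a) The head of $M$ is $L_y(1)$, its socle is $L_y(-1)$, and $\operatorname{End}(M)=\mathbb R$.*

*(b) The map $m=1\otimes m_s:M\to L_y(1)$ is surjective. Each $\lambda\in\mathfrak h^*$ acts on $M$ by $\lambda(\alpha_s^\vee)(1\otimes m_s^*)\circ m$.*

*(c) We have $\kappa(M)\simeq X_{y,s}$.*

*Proof:* By (1.1), the layers of $M$ are $L_y(1)$ in degree $-1$, $L_y(-1)$ in degree $1$, and a non-zero sum of objects $L_z$ with $zs<z$ in degree $0$. The product by $B_s$ is self-adjoint and kills these $L_z$. So none of them is a subobject or a quotient of $M$. If $L_y(-1)$ were a quotient of $M$ it would be a direct summand, and so would $L_y(1)$, because $DM\simeq M$. The middle layer would then split off, which is impossible. This gives the head, and the socle by duality. The head has multiplicity one in $M$, so $\operatorname{End}(M)=\mathbb R$.

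If $m=0$ then $L_yF_s$ is decomposable, although $F_s$ is invertible. So $m$ is surjective. The rest of (b) follows from (2.3), since $\mathfrak h^*$ acts by zero on the simple object $L_y$.

For (c), let $I$ consist of $ys$ and the elements $z$ with $zs<z<y$. Consider a linear complex
$$B_y^\vee\to\bigoplus_{z\in I}U_z\otimes B_z^\vee\to B_y^\vee.$$
It is given by maps $U_z^*\to\operatorname{Hom}^1(B_y^\vee,B_z^\vee)$ and $U_z\to\operatorname{Hom}^1(B_z^\vee,B_y^\vee)$. Contracting them we get a tensor
$$\tau=(\tau_z)\in\bigoplus_{z\in I}\operatorname{Hom}^1(B_z^\vee,B_y^\vee)\otimes\operatorname{Hom}^1(B_y^\vee,B_z^\vee)$$
whose composition is the right multiplication by an element of $\mathfrak h$. The summand $z=ys$ is a line. So, by (2.2), the tensors with this property form a space of dimension at most one.

Both $\kappa(M)$ and $X_{y,s}$ have the above shape, with the same dimensions $\dim U_z$, by (1.1). For $\kappa(M)$ the two maps are injective, by (a). Thus $\tau_z$ has rank $\dim U_z$. The tensor of $X_{y,s}$ is non-zero, since its composition is $\alpha_s^\vee$. After rescaling a differential, the two tensors are equal. A factorization of a tensor through a space whose dimension is its rank is unique up to isomorphism. Claim (c) follows. ∎

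**3.3.** The category $\mathcal A$ has two dualities, $D$ and $D'=\kappa^{-1}\mathbb D\kappa$. The first commutes with the action of $\mathcal B$. For the second, the self-duality of $L_yB_s$ is explicit, by Lemma 3.2(c). We now compare them.

Let $X\in\mathcal P$. By (2.1) its differential has a unique lift $d$ to $\mathcal B^\vee$. Fix a basis $(x_i)$ of $\mathfrak h$. There are unique maps $\nu_i:X^j\to X^{j+2}$ of degree $0$ such that $d^2=\sum_i\nu_ix_i$. By freeness they commute with $d$ and with the morphisms of $\mathcal P$. For $\lambda\in\mathfrak h^*$ we get the **monodromy** (compare [AMRW])
$$\nu_\lambda=\sum_i\lambda(x_i)\nu_i:X\to X\langle2\rangle.$$
This natural transformation is fixed by $\mathbb D$. On $X_{y,s}$ it is $\lambda(\alpha_s^\vee)$ times the identity of $B_y^\vee$. We transport it to $\mathcal A$ by $\kappa$.

**Proposition.** *(a) There are non-zero real numbers $e_s$ such that $\nu_\lambda$ is the right multiplication by $\lambda'$ whenever $\lambda'(\alpha_s^\vee)=e_s\lambda(\alpha_s^\vee)$ for all $s$.*

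*(b) There is an isomorphism $D\simeq D'$ of functors on $\mathcal A$, compatible with the shift.*

*Proof:* Let $\zeta$ be a non-zero homogeneous natural endomorphism of $\Gamma$. Choose $u$ of minimal length such that $\zeta$ is non-zero on $\Gamma(B_u)$. By Proposition 2.3(a), this operator factors as
$$\Gamma(B_u)\to H^0\Gamma(DF_u)\to H^0\Gamma(F_u)\to\Gamma(B_u).$$
The two middle spaces are lines, of degrees $-\ell(u)$ and $\ell(u)$. Hence
$$\deg\zeta=2\ell(u).\tag{3.2}$$

The functor $\Gamma$ is faithful by Proposition 2.4. So (3.2) and Remark 3.1 show that a natural transformation $M\to M(2)$ on $\mathcal A$, commuting with the shift, is determined by its values on the objects $B_s$. The space $\operatorname{Hom}^2_{\overline{\mathcal B}}(B_s,B_s)$ is a line. By Lemma 3.2 with $y=e$, both $\lambda$ and $\nu_\lambda$ act on $B_s$ as $\lambda(\alpha_s^\vee)$ times a non-zero map independent of $\lambda$. This proves (a).

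Put $\phi=D'D$. It is an exact autoequivalence of $\mathcal A$ commuting with the shift. It fixes each $L_w$ and each $B_w$ up to isomorphism. By (a) it also fixes the right multiplication by any element of $\mathfrak h^*$. We must show that $\phi$ is isomorphic to the identity. Fix isomorphisms $\phi(B_w)\simeq B_w$.

The complexes $\Gamma(F_w)$ and $\Gamma(DF_w)$ have cohomology in degree $0$ only. So $\Gamma$ extends to an exact functor on $\mathcal A$. We have $\dim\Gamma(MB_s)=2\dim\Gamma(M)$. Therefore $\Gamma(L_w)=0$ for $w\ne e$, while $\Gamma(L_e)=\mathbb R$. An exact functor from $\mathcal A$ to finite dimensional vector spaces is pro-represented by a projective pro-object. So it is determined up to isomorphism by its values on the simple objects. Applied to the components of degree zero, this gives an isomorphism of graded functors $\Gamma\phi\simeq\Gamma$. In other words, there are graded linear automorphisms $g_w$ of $\Gamma(B_w)$ such that
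$$\Gamma(\phi f)=g_y\,\Gamma(f)\,g_x^{-1},\qquad\forall f\in\operatorname{Hom}^\bullet_{\overline{\mathcal B}}(B_x,B_y).\tag{3.3}$$

In particular $g_u$ commutes with $\rho$. So it acts by the same scalar on the two extreme lines of $\Gamma(B_u)$. Thus it commutes with every operator of degree $2\ell(u)$.

Let $\zeta$ be a homogeneous natural endomorphism of $\Gamma$. By (3.3), the family $g_w\zeta g_w^{-1}-\zeta$ is another one. We have just seen that it vanishes on $\Gamma(B_u)$ whenever $2\ell(u)=\deg\zeta$. By (3.2) it is zero. Hence $g_w$ commutes with $Z$. By Proposition 2.4 and (2.1), it is a scalar. Now (3.3) says that $\phi$ is isomorphic to the identity on $\overline{\mathcal B}$, as a graded functor. We conclude by Remark 3.1. ∎

**3.4.** The object $L_w$ occurs once in $B_w$, so it inherits a form. Thus any isomorphism $L_w\to DL_w$ is symmetric. Once forms are chosen on the $L_w$, a form on $M\in\mathcal A$ induces a non-degenerate symmetric form on each $N_z(M)$. Adjoint morphisms induce adjoint maps.

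**Proposition.** *The forms on the $L_w$ can be chosen so that, for all $y,z\in W$ and $s\in S$, the form on $N_z^0(L_yB_s)$ is definite, of sign $(-1)^{(\ell(y)+1-\ell(z))/2}$.*

*Proof:* Identify $D$ with $D'$ by Proposition 3.3. Let $\psi_w$ be the form on $L_w$ coming from the intersection form of $B_w^\vee$. We first work with these forms. Assume that $ys>y$ and put $M=L_yB_s$.

We have two isomorphisms $M\to DM$. The first, $\chi$, is the product of $\psi_y$ and the form of $B_s$. The second, $\chi'$, comes from the isomorphism $X_{y,s}\to\mathbb DX_{y,s}$ given by the forms on the three terms. By Proposition 2.2 for $\mathcal B^\vee$, the form induced by $\chi'$ on $N_z^0(M)$ is definite, with the required sign.

By Lemma 3.2(a), $\chi$ and $\chi'$ are proportional. Put $\theta=D(m)\circ\psi_y\circ m$, a non-zero map $M\to DM$ of degree $2$. Lemma 3.2(b) and Proposition 3.3(a) give
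$$\chi\circ\nu_\rho=e_s\,\rho(\alpha_s^\vee)\,\theta.$$
On the other hand, $\kappa(m)$ is a non-zero multiple of the projection of $X_{y,s}$ onto its first term, and $\theta$ is quadratic in $m$. So the formula for the monodromy of $X_{y,s}$ shows that $\chi'\circ\nu_\rho$ is a positive multiple of $\theta$. Therefore
$$\chi\in\mathbb R_{>0}\,e_s\,\chi'.\tag{3.4}$$

We claim that $e_se_t>0$ if $m_{st}\ge3$. Take $M=L_sB_t$, with the product form. Its layers are $L_s(1)$, $L_{st}$, $L_s(-1)$. By (3.4) the form on the middle one is a positive multiple of $e_t\psi_{st}$. Since $L_sB_s=0$, we have $MB_s=L_{st}B_s$. By (3.4) again, the form on the line $N_s^0(MB_s)$ has the sign of $-e_se_t$. Now take $0\ne a\in N_s^{-1}(M)$. By (2.3) and Lemma 3.2(b), the vector $(1\otimes m_s^*)a\in N_s^0(MB_s)$ has square
$$\langle a,a\alpha_s\rangle=\alpha_s(\alpha_t^\vee)\,\langle(1\otimes m_t)a,(1\otimes m_t)a\rangle<0.$$
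The claim follows.

As $W$ is irreducible, all the $e_s$ have the same sign $\varepsilon$. The space $N_z^0(L_yB_s)$ vanishes unless $\ell(z)\equiv\ell(y)+1$ modulo $2$. So, by (3.4), the forms $\varepsilon^{\ell(w)}\psi_w$ have the required property. ∎

These forms are fixed from now on.

## 4. The Hodge–Riemann relations for $L_yB_x$.

**4.1.** We can now state our hard Lefschetz theorem.

**Theorem.** *For all $x,y,z\in W$, the space $N_z(L_yB_x)$, with the right multiplication by $\rho$, satisfies $\mathrm{HR}(\ell(x)+\ell(y)-\ell(z))$.*

The proof is given in 4.4, after two lemmas. The use of Rouquier complexes in place of a weak Lefschetz theorem is due to [EW1]. Lemma 4.2(a) and Lemma 4.3 are variants of arguments in [CM], [EW1], [EW3].

**4.2.** Let $A_0,A_1,A_2$ be graded spaces with forms and operators $\eta$ as in 1.2. Let $d:A_0\to A_1$ and $e:A_1\to A_2$ be maps of degree $1$ commuting with $\eta$.

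**Lemma.** *Assume that $d^*d=\eta$, that $d$ is injective in negative degrees, and that $A_1$ satisfies $\mathrm{HR}(n-1)$.*

*(a) The space $A_0$ satisfies HL.*

*(b) Assume also that $ed=0$, that $dd^*+e^*e=\eta$, that $\operatorname{Ker}e=\operatorname{Im}d$ in the negative degrees of $A_1$, and that $A_2$ satisfies $\mathrm{HR}(n-2)$. Then for $k\ge1$ the Lefschetz form on the primitive part of $A_0^{-k}$ is definite, of sign $(-1)^{(n-k)/2}$.*

*Proof:* Let $a\in A_0^{-k}$ with $k\ge1$. We have $(da,da)=(a,a)$. If $\eta^ka=0$, then $da$ is primitive and isotropic. So $da=0$ and $a=0$. This proves (a).

Let $P$ be the primitive part of $A_0^{-k}$. It is zero unless $k\equiv n$ modulo $2$. Multiply all forms by $(-1)^{(n-k)/2}$. The Lefschetz form is then positive definite on the primitive part of $A_1^{-k+1}$, and negative definite on those of $A_1^{-k-1}$ and $A_2^{-k}$. We must show that it is positive definite on $P$.

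Let $a\in P$. Since $\eta^{k+1}da=0$, we can write uniquely
$$da=p_0+\eta p_1,\qquad p_0\in A_1^{-k+1},\quad p_1\in A_1^{-k-1}\quad\text{primitive}.$$
Put $Ta=d^*p_1$. We have $\eta Ta=\eta a-d^*p_0$ and $\eta ep_1=-ep_0$, while $\eta^kp_0=0$. So $Ta$ and $ep_1$ are primitive. If $a'\in P$ has components $p'_0,p'_1$, then
$$(a,a)=(p_0,p_0)+(p_1,p_1),\qquad(a',Ta)=(p'_1,p_1),\qquad(p_1,p_1)=(Ta,Ta)+(ep_1,ep_1).\tag{4.1}$$
The first identity comes from $d^*d=\eta$, the second from $\eta^kp'_0=0$, and the third from $dd^*+e^*e=\eta$.

Thus $T$ is a self-adjoint operator on $P$. We have $(a,Ta)\le0$, with equality if and only if $p_1=0$, that is, if and only if $Ta=0$. For $0\ne a\in\operatorname{Ker}T$ we get $(a,a)=(p_0,p_0)>0$. So $P$ is the direct sum of $\operatorname{Ker}T$ and its orthogonal. On the latter, $T$ is self-adjoint for the definite form $(\cdot,T\cdot)$. Hence it is diagonalizable there, with non-zero real eigenvalues and orthogonal eigenspaces. It remains to see that these eigenvalues are negative.

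Suppose that $Ta=ta$ with $t>0$ and $a\ne0$. Put $q=(p_1,p_1)=t(a,a)$, so that $q<0$. By (4.1),
$$0\le(p_0,p_0)=q(1-t)/t,\qquad0\ge(ep_1,ep_1)=q(1-t).$$
Hence $t=1$ and $ep_1=0$. So $p_1=db$ for some $b$, and $a=Ta=d^*db=\eta b$. By (a), a primitive element in the image of $\eta$ is zero. This is a contradiction. ∎

**4.3.** Let $\Psi$ be a linear functor from $\mathcal B$ to finite dimensional graded vector spaces. Assume that it commutes with the shifts and with the dualities, so that it takes forms to forms. Let $P\in\mathcal B$ have a form and a self-adjoint endomorphism $\eta$ of degree $2$.

**Lemma.** *Assume that $(V_u(P),\eta)$ and $(\Psi(B_u),\rho)$ satisfy HL whenever $V_u(P)\ne0$. Then $(\Psi(P),\eta+a\rho)$ satisfies HL for all large real numbers $a$. Its Lefschetz forms have the same signatures as those of the orthogonal sum $\bigoplus_uV_u(P)\otimes\Psi(B_u)$.*

*Proof:* Fix a decomposition $P=\bigoplus_jP_j$ with $P_j=\bigoplus_uV_u^j(P)\otimes B_u$. By (2.1), the component $P_j\to P_{j'}$ of $\eta$ vanishes if $j'>j+2$. If $j'=j+2$, it is given by the operator induced on the multiplicity spaces. Likewise the form pairs $P_j$ and $P_{j'}$ trivially if $j+j'<0$, and by the product forms if $j+j'=0$.

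Let $g_t$ act on $P_j$ by $t^j$. It commutes with $\rho$. Pull back the form and the operator $t^2\eta+\rho$ by $g_t$. When $t\to0$, they tend to the form and the operator of $\bigoplus_uV_u(P)\otimes\Psi(B_u)$. This limit satisfies HL. The lemma follows, because the signature of a non-degenerate form is locally constant. ∎

**4.4.** *Proof of Theorem 4.1:* Fix $y,z$. Put $\Phi(B)=N_z(L_yB)$ and $r=\ell(y)-\ell(z)$. The functor $\Phi$ is as in 4.3. It kills the left multiplication by $\mathfrak h^*$, since $\mathfrak h^*$ acts by zero on $L_y$. We argue by induction on $n=\ell(x)$. The case $n=0$ is clear. Fix a reduced expression $x=s_1\cdots s_n$.

*Step 1.* We first show that
$$H^i\bigl(\Phi(F_x)\bigr)\text{ is concentrated in degrees}\ge-i.\tag{4.2}$$
Consider the class of objects $Y\in\mathcal K$ such that $N_w^j(H^iY)=0$ for all $w$ and all $j<-i$. It is stable under extensions. It contains $L_wF_s$ for all $w,s$. Indeed, if $ws<w$ this object is $L_w(1)[-1]$, and if $ws>w$ it is $(L_wB_s)^{\ge0}$, by Lemma 3.2(b). Each object of the class is an iterated extension of objects $L_w(-j)[-i]$ with $i+j\ge0$. So the class is stable under the product by $F_s$. Hence it contains $L_yF_x$, and (4.2) follows from Remark 3.1.

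*Step 2.* Apply $\Phi$ to the map $d:B_x\to G(1)$ of Proposition 2.3(b). We get $d^*d=\rho$ on $\Phi(B_x)$. By (4.2), $d$ is injective in negative degrees. By induction $\Phi(G)$ satisfies $\mathrm{HR}(r+n-1)$. So $\Phi(B_x)$ satisfies HL, by Lemma 4.2(a).

*Step 3.* Let $Q=B_{t_1}\cdots B_{t_k}$ be attached to any word in $S$. Let $\rho_i$ be the multiplication by $\rho$ just after the $i$-th factor. Take positive numbers $a_1,\dots,a_k$, each one large enough with respect to the preceding ones. Then $(Q,\sum_{i<k}a_i\rho_i)$ has index $k$. This follows by induction on $k$ from Proposition 2.2 and Lemma 4.3, applied to the functors $B\mapsto V_w(BB_{t_k})$. If $k<n$, then Lemma 4.3 and our induction hypothesis give
$$\Bigl(\Phi(Q),\ \sum_{i\le k}a_i\rho_i\Bigr)\text{ satisfies }\mathrm{HR}(r+k).\tag{4.3}$$

Write the $i$-th term of $F_{s_1}\cdots F_{s_n}$ as $C_i(i)$. The bimodule $C_i$ is the orthogonal sum of the bimodules $Q$ attached to the subwords of length $n-i$. The operator $\eta=\sum_{i\le n}a_i\rho_i$ acts on this complex. Consider the subword with positions $i_1<\dots<i_k$, and put $i_{k+1}=n+1$. Up to a left multiplication, $\eta$ acts on the corresponding summand as an operator of the same kind, with coefficients
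$$a'_p=\sum_{i_p\le i<i_{p+1}}a_i.$$
Here $a'_p\ge a_{i_p}$, while $a'_1,\dots,a'_{p-1}$ involve only the $a_i$ with $i<i_p$. So we can choose $a_1,\dots,a_n$ successively in such a way that (4.3) holds for all proper subwords. By Step 2 we may also require that the conclusion of Lemma 4.3 holds for $\Phi$ and $C_0$, with $a=a_n$. Put $A_i=\Phi(C_i)$. Then $A_i$ satisfies $\mathrm{HR}(r+n-i)$ for $i\ge1$.

*Step 4.* Let $d_i$ be the differential of the $i$-th factor of $F_{s_1}\cdots F_{s_n}$, with its usual sign. For $i\ne j$ it anticommutes with $d_j$ and $d_j^*$. Define
$$\lambda_n=a_n\rho,\qquad\lambda_i=a_i\rho+s_{i+1}(\lambda_{i+1}),\qquad\gamma_i=\lambda_i(\alpha_{s_i}^\vee).$$
Since the expression of $x$ is reduced, we have
$$\gamma_i=\sum_{j\ge i}a_j\,\rho(s_j\cdots s_{i+1}\alpha_{s_i}^\vee)>0.$$
By (2.3), on $F_s$ the right multiplication by $\lambda$ is the sum of the left multiplication by $s(\lambda)$ and of $\lambda(\alpha_s^\vee)(m_sm_s^*+m_s^*m_s)$. Put $d=\sum_i\sqrt{\gamma_i}\,d_i$. Moving the polynomials to the left, one factor at a time, we find that $\eta-dd^*-d^*d$ is the left multiplication by $s_1(\lambda_1)$. Hence
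$$dd^*+d^*d=\eta\quad\text{on }\bigoplus_iA_i.$$

Rescaling the $d_i$ does not change the isomorphism class of the complex. So, by (4.2), the complex $(A_\bullet,d)$ has no cohomology in the negative degrees of any $A_i$. Lemma 4.2 now applies. The space $(A_0,\eta)$ satisfies HL, and its primitive parts of negative degree are definite, with the signs prescribed by $\mathrm{HR}(r+n)$.

*Step 5.* We treat the degree $0$ by computing a signature. If $M\in\mathcal A$ has a form, let $\sigma_w(M)$ be the signature of $N_w^0(M)$. The subobject $M^{\ge1}$ is isotropic, with orthogonal $M^{\ge0}$. The product by $B_s$ is exact and commutes with $D$. So $N_w^0(MB_s)$ has the same signature as $N_w^0\bigl((M^{\ge0}/M^{\ge1})B_s\bigr)$. This gives
$$\sigma_w(MB_s)=\sum_u\sigma_u(M)\,\sigma_w(L_uB_s).$$

For $h\in\mathbf H$, let $h_w$ be the value at $v=\mathbf i=\sqrt{-1}$ of the coefficient of $c_w$ in $h$. By Proposition 3.4 and (1.1),
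$$\sigma_w(L_uB_s)=\mathbf i^{\,\ell(u)+1-\ell(w)}(c_ub_s)_w.$$
By induction on the length of the word, the signature of $A_0^0$ is
$$\mathbf i^{\,r+n}(c_yb_{s_1}\cdots b_{s_n})_z=\mathbf i^{\,r+n}\sum_j\mathbf i^{-j}\dim A_0^j.$$

By (1.1), $A_0$ lives in degrees congruent to $r+n$ modulo $2$. So we may assume that $r+n$ is even. Let $P^{-k}$ be the primitive part of $A_0^{-k}$. By HL, the last expression equals
$$\sum_{k\ge0}(-1)^{(r+n-k)/2}\dim P^{-k}.$$
The signature of $A_0^0$ is also the sum of the signatures of the $P^{-k}$. By Step 4 the terms with $k>0$ agree in the two sums. So $P^0$ is definite, of sign $(-1)^{(r+n)/2}$. Thus $A_0$ satisfies $\mathrm{HR}(r+n)$.

By Lemma 4.3, the space $\bigoplus_uV_u(C_0)\otimes\Phi(B_u)$ satisfies $\mathrm{HR}(r+n)$ as well. Since $V_x(C_0)$ is a positive line in degree $0$, the space $\Phi(B_x)$ is an orthogonal summand, stable under the operator. Hence it satisfies $\mathrm{HR}(r+n)$. ∎

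**4.5.** Put $[m]=v^{m-1}+v^{m-3}+\dots+v^{1-m}$. The non-negativity of the coefficients in the next statement is the fourth conjecture of [D].

**Theorem.** *Let $(W,S)$ be any Coxeter system and let $x,y,z\in W$. The coefficient of $c_z$ in $c_yb_x$, and in $b_xc_y$, is a linear combination of the quantum integers $[m]$, $m\ge1$, with coefficients in $\mathbb N$. In particular it belongs to $\mathbb N[v,v^{-1}]$, and its coefficients in degrees congruent to $\ell(x)+\ell(y)+\ell(z)$ modulo $2$ form a symmetric unimodal sequence.*

*Proof:* The anti-automorphism $H_w\mapsto H_{w^{-1}}$ preserves both bases, so it is enough to treat $c_yb_x$. Assume first that $W$ is irreducible and $S$ is finite. By (3.1) and Theorem 4.1, the coefficient of $c_z$ is
$$\sum_{k\ge0}\dim P^{-k}\,[k+1],$$
where $P^{-k}$ is the primitive part of $N_z^{-k}(L_yB_x)$.

In general, $x$ and $y$ lie in a standard parabolic subgroup of finite rank. The Hecke algebra of this subgroup, with its two bases, is the tensor product of those of its irreducible factors. A product of quantum integers is a sum of quantum integers, so the theorem follows. ∎
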